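\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Cpl}{{\rm Cpl}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\EVI}{{\sf EVI}}
\newcommand{\LS}{{\sf LS}}
\newcommand{\PI}{{\sf PI}}
\newcommand{\LH}{{\sf LH}}
\newcommand{\DFH}{{\sf H}_\infty}
\newcommand{\TL}{{\sf T}}
\newcommand{\diff}{\,\mathrm{d}}

\title[Curvature Bounds under Inverse Limits]{A Short Proof of the Stability of Ricci Curvature Lower Bounds under Inverse Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

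\begin{document}

\begin{abstract}
We give a short proof of the theorem of Suzuki and Yokota that the conditions $\CD$, $\RCD$ and $\EVI$, and five functional inequalities, pass from an inverse system of metric measure spaces to its limit. The main step is an explicit formula which approximates a Borel Lipschitz function by cylinder functions with almost no increase of slope. The transport statements follow by intersecting decreasing sequences of compact sets.
\end{abstract}
\maketitle

\section{Introduction}

\paragraph{\bf Inverse limits}
Let $(X_n,d_{X_n},\mu_n)$, $n\ge1$, be complete separable metric spaces with Borel probability measures, and let $f_n:X_{n+1}\to X_n$ be $1$-Lipschitz and measure preserving. Their \emph{inverse limit} is the set
\[
X:=\Bigl\{(x_n)\in\prod_nX_n: f_n(x_{n+1})=x_n\text{ for all }n\Bigr\}
\]
with projections $\pi_n:X\to X_n$. It carries the product topology $\tau$, the unique Borel probability measure $\mu$ with $(\pi_n)_*\mu=\mu_n$ for all $n$, and the extended distance
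\[
d:=\sup_nd_n\in[0,\infty],\qquad d_n(x,y):=d_{X_n}(\pi_nx,\pi_ny).
\]
A typical example is the infinite Gaussian product with the $\ell^2$-distance, in which every $d$-ball has measure zero.

\smallskip
\paragraph{\bf The stability theorem}
Our purpose is to give a new proof of the following result. The eight conditions are recalled in Sections~\ref{s:CD}--\ref{s:FI}.

\begin{thm}[Suzuki--Yokota {\cite[Theorem~1.2]{SY}}]\label{t:main}
Each of the conditions
\begin{gather*}
\CD(K,\infty),\quad\RCD(K,\infty),\quad\EVI(K,\infty),\quad\LH(K),\quad\DFH(K),\\
\PI(C_P),\quad\LS(C_{LS},D_{LS}),\quad\TL(C_T)
\end{gather*}
holds on $X$ if it holds on every $X_n$. The constants for $X_n$ may depend on $n$, provided that they converge to finite limits, which are then the constants for $X$.
\end{thm}

Six of these conditions involve the Cheeger energy. Their common difficulty is to show that \emph{cylinder functions}, those which factor through some $X_n$, are dense in energy on $X$. In \cite{SY}, this fact and the convergence of the heat flows are taken from Ambrosio--Erbar--Savar\'e \cite[Theorem~9.2]{AES}, a result belonging to their theory of heat flow and optimal transport on extended spaces. The energy in \cite{AES} is defined through continuous functions and asymptotic Lipschitz constants, so it must also be identified with the one in \cite{SY}, which uses Borel functions and pointwise slopes.

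\smallskip
\paragraph{\bf The method}
We replace both of these inputs by one formula. Let $u$ be a bounded Borel $L$-Lipschitz function on $X$, let $g(y)$ be the supremum of its difference quotients at $y$ up to distance $2\ep$, and let $C$ be a large compact set on which $u$ and $g$ are continuous. For $z\in X_n$ put
\[
v_n(z):=\min_{y\in C}\Bigl\{u(y)+(g(y)+\ep)\,d_{X_n}(z,\pi_ny)+2L\bigl(d_{X_n}(z,\pi_ny)-\ep\bigr)^+\Bigr\}.
\]
When $z$ is near $\pi_nx$ with $x\in C$, the minimisers converge to $x$ and the last term eventually vanishes. Hence $v_n(\pi_nx)\to u(x)$, and the slope of $v_n$ at $\pi_nx$ is eventually at most $g(x)+2\ep$. This argument (Lemma~\ref{l:approx}) needs no curves, heat flow or optimal transport.

The proof for $\CD$ also becomes shorter. We obtain the whole geodesic at once as a point of a decreasing intersection of compact sets, so there is no approximation of the endpoints and no extension from rational times. Besides classical measure theory, the paper uses only the standard facts (F1)--(F4) stated below, each of which concerns a single fixed space.

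\smallskip
\paragraph{\bf Related work}
Lu\v{c}i\'c--Pasqualetto \cite[Proposition~3.3]{LP} proved a direct approximation result for increasing finite distances inducing the same topology. They use finite covers by small $d$-balls and the uniform convergence $d_n\to d$ on compact sets, and both can fail here. Our formula combines two known ideas. McShane's formula with a convex penalty depending on the base point is due to Di~Marino--Gigli--Pratelli \cite{DGP}, and minimisation over a compact set with respect to continuous semidistances occurs in Savar\'e's generalised Hopf--Lax flow \cite{Sa}. Gigli--Suzuki--Vincini \cite{GSV} have recently used fibrations to prove a $\Gamma$-$\limsup$ inequality for Cheeger energies, and the stability of the Poincar\'e and log-Sobolev inequalities, under the more general weak convergence of pyramids.

The resolvent argument for Corollary~\ref{c:heat} is classical, see \cite{At}, as is the use of an integral form of $\EVI$, see \cite{DS}. The lifting of densities in Section~\ref{s:CD} and the passages to the limit in Section~\ref{s:FI} follow \cite{SY}, but no result of that paper is used.

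\smallskip
\paragraph{\bf Organisation}
Section~\ref{s:pre} fixes the notation. Section~\ref{s:CD} treats $\CD$. Section~\ref{s:Ch} contains the approximation by cylinder functions, the case of $\RCD$, and the convergence of heat flows. The other six conditions are treated in Section~\ref{s:FI}.

\section{Inverse limits and optimal transport}\label{s:pre}

The set $X$ is closed in $\prod_nX_n$, so $\tau$ is Polish. The semidistances $d_n$ are continuous and increase to $d$, so $d$ is lower semicontinuous. A $d$-Cauchy sequence converges in every coordinate, and then in $d$ by lower semicontinuity. Thus $X$ is a Polish extended metric measure space in the sense of \cite{AGS}. Topological and measurable notions on $X$ refer to $\tau$, while Lipschitz constants and slopes refer to $d$. All definitions given for $X$ apply also to $X_n$.

Let $\Lip_b(X)$ be the space of bounded Borel Lipschitz functions. We identify a function $v$ on $X_n$ with $v\circ\pi_n$, so that $L^p(\mu_n)$ is a closed subspace of $L^p(\mu)$. For $u\in L^p(\mu)$ with $1\le p<\infty$, the martingale $\mathbb E[u\,|\,\pi_n]\in L^p(\mu_n)$ converges to $u$ almost everywhere and in $L^p(\mu)$. In particular, $\bigcup_n\Lip_b(X_n)$ is dense in $L^p(\mu)$.

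We give the set $\cP(X)$ of Borel probability measures the weak topology, and write $\Cpl(\sigma,\nu)$ for the set of couplings of $\sigma,\nu\in\cP(X)$. Put
\[
W(\sigma,\nu)^2:=\inf_{\gamma\in\Cpl(\sigma,\nu)}\int d^2\diff\gamma,\qquad
\Ent(\rho\mu):=\int\rho\log\rho\diff\mu,
\]
with $\Ent(\nu):=\infty$ if $\nu\not\ll\mu$, and let $D(\Ent):=\{\Ent<\infty\}$. The corresponding objects on $X_n$ are $W_{X_n}$ and $\Ent_{X_n}$. We use the following facts, see \cite[Chapters~4 and~6]{Vi} and \cite[Lemma~1.4.3]{DE}.
\begin{itemize}
\item[(F1)] $\Cpl(\sigma,\nu)$ is compact and contains an optimal coupling. The function $W$ is jointly lower semicontinuous and satisfies the triangle inequality.
\item[(F2)] $\Ent$ is non-negative and has compact sublevel sets, hence is lower semicontinuous. By Jensen's inequality, $\Ent_{X_n}((\pi_n)_*\nu)\le\Ent(\nu)$.
\end{itemize}

\section{The curvature-dimension condition}\label{s:CD}

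\begin{defn}
The space $X$ satisfies $\CD(K,\infty)$ if any $\nu_0,\nu_1\in D(\Ent)$ with $\ell:=W(\nu_0,\nu_1)<\infty$ are the endpoints of a family $(\nu_t)_{t\in[0,1]}$ in $\cP(X)$ such that $W(\nu_s,\nu_t)=|s-t|\ell$ and
\begin{equation}\label{e:CD}
\Ent(\nu_t)\le b(t):=(1-t)\Ent(\nu_0)+t\,\Ent(\nu_1)-\frac K2t(1-t)\ell^2
\end{equation}
for all $s,t\in[0,1]$.
\end{defn}

\begin{thm}\label{t:CD}
If $X_n$ satisfies $\CD(K_n,\infty)$ and $K_n\to K$, then $X$ satisfies $\CD(K,\infty)$.
\end{thm}

For $\sigma,\nu\in\cP(X)$ set $W_n(\sigma,\nu):=W_{X_n}((\pi_n)_*\sigma,(\pi_n)_*\nu)$. By (F1), $W_n$ is lower semicontinuous on $\cP(X)^2$.

\begin{lem}\label{l:W}
$W_n\uparrow W$ pointwise on $\cP(X)^2$.
\end{lem}
\begin{proof}
Pushing couplings forward gives $W_n\le W_{n+1}\le W$. Let $a:=\sup_nW_n(\sigma,\nu)$. The sets
\[
\Bigl\{\gamma\in\Cpl(\sigma,\nu):\int d_n^2\diff\gamma\le a^2\Bigr\}
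\]
are compact and decrease with $n$. They are non-empty: glue $({\rm id},\pi_n)_*\sigma$, an optimal coupling of $(\pi_n)_*\sigma$ and $(\pi_n)_*\nu$, and $(\pi_n,{\rm id})_*\nu$ to a measure on $X\times X_n\times X_n\times X$, and project to the outer factors. Any $\gamma$ in their intersection satisfies $\int d^2\diff\gamma\le a^2$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CD}]
Let $\nu_0,\nu_1,\ell,b$ be as in the definition. By Lemma~\ref{l:W},
\[
\delta_n:=\sup_{k\ge n}\bigl|K_kW_k(\nu_0,\nu_1)^2-K\ell^2\bigr|\downarrow0.
\]
Let $G_n\subset\cP(X)^{[0,1]}$ consist of the families $(\eta_t)$ with $\eta_0=\nu_0$, $\eta_1=\nu_1$ and
\[
W_n(\eta_s,\eta_t)\le|s-t|\ell,\qquad\Ent(\eta_t)\le b(t)+\delta_n\qquad(s,t\in[0,1]).
\]
These sets decrease, and they are compact in the product topology by (F2) and Tychonoff's theorem. To find a point of $G_n$, take the family $(\rho_t\mu_n)$ joining $(\pi_n)_*\nu_0$ to $(\pi_n)_*\nu_1$ given by $\CD(K_n,\infty)$, and set $\eta_t:=\rho_t\mu$ for $0<t<1$. Then $\eta_t$ projects to $\rho_t\mu_n$ for every $t\in[0,1]$, and has the same entropy for $0<t<1$. So $(\eta_t)\in G_n$ by (F2).

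Hence there is $(\nu_t)\in\bigcap_nG_n$. It satisfies \eqref{e:CD}, and $W(\nu_s,\nu_t)\le|s-t|\ell$ by Lemma~\ref{l:W}. Since $W(\nu_0,\nu_1)=\ell$, the triangle inequality forces equality.
\end{proof}

\section{Convergence of Cheeger energies}\label{s:Ch}

\begin{defn}
The \emph{slope} of $u\in\Lip_b(X)$ is $|Du|:=\lim_{r\downarrow0}S_ru$, where
\[
S_ru(y):=\sup\Bigl\{\frac{|u(x)-u(y)|}{d(x,y)}:0<d(x,y)<r\Bigr\},\qquad\sup\emptyset:=0.
\]
The \emph{Cheeger energy} of $u\in L^2(\mu)$ is
\[
\Ch(u):=\inf\Bigl\{\liminf_{k\to\infty}\int|Du_k|^2\diff\mu: u_k\in\Lip_b(X),\ u_k\to u\text{ in }L^2(\mu)\Bigr\},
\]
and $W^{1,2}(X):=\{\Ch<\infty\}$. The space $X$ satisfies $\RCD(K,\infty)$ if it satisfies $\CD(K,\infty)$ and $\Ch$ obeys the parallelogram law on $W^{1,2}(X)$.
\end{defn}

For $a\ge0$ the set $\{S_ru>a\}$ is the projection of a Borel subset of $X\times X$. Hence $S_ru$ and $|Du|$ are $\mu$-measurable. The functional $\Ch$ is convex, $2$-homogeneous and lower semicontinuous. So is the Cheeger energy $\Ch_n$ of $X_n$, which we extend by $+\infty$ from $L^2(\mu_n)$ to $L^2(\mu)$. Composition with a $1$-Lipschitz map does not increase slopes, and therefore
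\begin{equation}\label{e:mono}
\Ch\le\Ch_{n+1}\le\Ch_n.
\end{equation}

\begin{thm}\label{t:rec}
Every $u\in W^{1,2}(X)$ has a \emph{recovery sequence}, that is, functions $u_n\in\Lip_b(X_n)$ with $u_n\to u$ in $L^2(\mu)$ and $\Ch_n(u_n)\to\Ch(u)$.
\end{thm}

The following lemma is the main step of the paper.

\begin{lem}\label{l:approx}
Let $u\in\Lip_b(X)$ and $\delta>0$. For all large $n$ there is $w\in\Lip_b(X_n)$ with
\[
\|w-u\|_{L^2(\mu)}\le\delta,\qquad\int_{X_n}|Dw|^2\diff\mu_n\le\int_X|Du|^2\diff\mu+\delta.
\]
\end{lem}
\begin{proof}
\emph{Step 1: construction.}
Let $L\ge1$ bound both $|u|$ and the Lipschitz constant of $u$. Fix $\ep\in(0,1)$, put $g:=S_{2\ep}u\le L$, and define
\[
F(y,s):=u(y)+(g(y)+\ep)s+2L(s-\ep)^+\qquad(y\in X,\ 0\le s<\infty).
\]
Then
\begin{equation}\label{e:F}
F(y,s)\ge u(x)+\ep s\qquad\text{whenever }d(x,y)\le s.
\end{equation}
Indeed, $u(x)-u(y)$ is at most $g(y)s$ if $s<2\ep$, and at most $Ls\le2L(s-\ep)$ otherwise.

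By Lusin's theorem there is a compact set $C\subset X$ with $\mu(X\setminus C)<\ep$ such that $u|_C$ and $g|_C$ are continuous. Thus $F$ is continuous on $C\times[0,\infty)$. Set
\[
v_n(z):=\min_{y\in C}F\bigl(y,d_{X_n}(z,\pi_ny)\bigr)\qquad(z\in X_n).
\]
We have $v_n\ge-L$, and $v_n$ is $4L$-Lipschitz because every $F(y,\cdot)$ is.

\smallskip
\emph{Step 2: the minimisers converge.}
Fix $x\in C$ and points $z_n\in X_n$ with $r_n:=d_{X_n}(z_n,\pi_nx)\to0$. Let $y_n\in C$ attain the minimum for $z_n$, and put $s_n:=d_{X_n}(z_n,\pi_ny_n)$. We claim that
\begin{equation}\label{e:min}
y_n\to x,\qquad s_n\to0,\qquad v_n(z_n)\to u(x).
\end{equation}
Using $x$ as a competitor, we get
\[
-L+\ep s_n\le F(y_n,s_n)=v_n(z_n)\le F(x,r_n)\to u(x).
\]
So $(y_n,s_n)$ stays in a compact subset of $C\times[0,\infty)$, and each of its limit points $(y,s)$ satisfies $F(y,s)\le u(x)$. For $m\le n$ we have $d_m(x,y_n)\le d_n(x,y_n)\le r_n+s_n$. Hence $d_m(x,y)\le s$ for every $m$, that is, $d(x,y)\le s$. Now \eqref{e:F} gives $s=0$, and so $y=x$. This proves \eqref{e:min}, since $F(x,0)=u(x)$.

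\smallskip
\emph{Step 3: the slopes.}
We claim that, for each $x\in C$,
\begin{equation}\label{e:slope}
|Dv_n|(\pi_nx)\le g(x)+2\ep\qquad\text{for all large }n.
\end{equation}
Otherwise, for infinitely many $n$ there are $z_n,z_n'\in X_n$ within distance $1/n$ of $\pi_nx$ such that
\[
v_n(z_n')-v_n(z_n)>(g(x)+2\ep)\,d_{X_n}(z_n,z_n').
\]
Let $y_n$ attain the minimum for $z_n$. By \eqref{e:min}, both $z_n$ and $z_n'$ eventually lie within distance $\ep$ of $\pi_ny_n$. On $[0,\ep]$ the function $F(y_n,\cdot)$ is affine with derivative $g(y_n)+\ep$. Using $y_n$ as a competitor for $z_n'$, we obtain
\[
v_n(z_n')-v_n(z_n)\le(g(y_n)+\ep)\,d_{X_n}(z_n,z_n').
\]
This is a contradiction, because $g(y_n)\to g(x)$.

\smallskip
\emph{Step 4: integration.}
Let $w_n:=\min\{v_n,L\}$, so that $|w_n|\le L$ and $|Dw_n|\le|Dv_n|\le4L$. By \eqref{e:min} with $z_n=\pi_nx$, we have $w_n\to u$ pointwise on $C$. Together with \eqref{e:slope} and the reverse Fatou lemma, this gives
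\begin{align*}
\limsup_{n\to\infty}\|w_n-u\|_{L^2(\mu)}^2&\le4L^2\ep,\\
\limsup_{n\to\infty}\int_{X_n}|Dw_n|^2\diff\mu_n&\le\int_X(S_{2\ep}u+2\ep)^2\diff\mu+16L^2\ep.
\end{align*}
As $\ep\downarrow0$, the right-hand sides tend to $0$ and, by dominated convergence, to $\int|Du|^2\diff\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
The definition of $\Ch$ and Lemma~\ref{l:approx} give $n_1<n_2<\cdots$ and $w_k\in\Lip_b(X_{n_k})$ with $w_k\to u$ in $L^2(\mu)$ and $\Ch_{n_k}(w_k)\le\Ch(u)+1/k$. Put $u_n:=w_k$ for $n_k\le n<n_{k+1}$, and $u_n:=0$ for $n<n_1$. By \eqref{e:mono} and the lower semicontinuity of $\Ch$, we have $\Ch_n(u_n)\to\Ch(u)$.
\end{proof}

\begin{cor}\label{c:RCD}
If $X_n$ satisfies $\RCD(K_n,\infty)$ and $K_n\to K$, then $X$ satisfies $\RCD(K,\infty)$.
\end{cor}
\begin{proof}
By Theorem~\ref{t:CD}, only the parallelogram law remains. Take recovery sequences for $u,v\in W^{1,2}(X)$. Lower semicontinuity and \eqref{e:mono} give
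\begin{align*}
\Ch(u+v)+\Ch(u-v)&\le\liminf_{n\to\infty}\bigl(\Ch_n(u_n+v_n)+\Ch_n(u_n-v_n)\bigr)\\
&=2\Ch(u)+2\Ch(v).
\end{align*}
The same inequality for the pair $u+v$, $u-v$ is the reverse one.
\end{proof}

The \emph{heat flow} $(H_t)$ is the gradient flow of $\frac12\Ch$ in $L^2(\mu)$, and $(H^n_t)$ is that of $\frac12\Ch_n$ in $L^2(\mu_n)$. These flows may be nonlinear. The factor $\frac12$ only fixes the unit of time, and the proofs apply equally to any other normalisation. The following facts hold on $X$ and on each $X_n$.
\begin{itemize}
\item[(F3)] (Implicit Euler scheme, \cite[Theorem~4.0.4]{AGSb}.) For $t>0$ and an integer $k\ge1$, let $Jf$ minimise $v\mapsto\frac tk\Ch(v)+\|v-f\|_2^2$. As for any proper, convex, lower semicontinuous, non-negative functional on a Hilbert space, $J$ is $1$-Lipschitz and $\|H_tf-J^kf\|_2^2\le\frac tk\Ch(f)$.
\item[(F4)] (\cite[Theorem~4.16]{AGS}.) $H_t$ preserves order, constants and integrals. It does not increase $L^1$-distances, nor $\int f\log f\diff\mu$ for $f\ge0$.
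\end{itemize}
Thus $(H_t)$ extends to a strongly continuous semigroup on $L^1(\mu)$. The extension retains the properties in (F4), the last one by truncation and Fatou's lemma.

\begin{cor}\label{c:heat}
If $u_n\in L^1(\mu_n)$ and $u_n\to u$ in $L^1(\mu)$, then $H^n_tu_n\to H_tu$ in $L^1(\mu)$ for every $t>0$.
\end{cor}
\begin{proof}
Fix $k$ and $f\in L^2(\mu)$. Let $\Phi$ be the functional minimised by $Jf$ in (F3), and define $\Phi_n$ and $J_nf$ in the same way from $\Ch_n$. Since $\Phi-\|\cdot\|_2^2$ is convex and $\Phi\le\Phi_n$,
\[
\|J_nf-Jf\|_2^2\le\Phi(J_nf)-\Phi(Jf)\le\min\Phi_n-\Phi(Jf).
\]
Testing $\Phi_n$ with a recovery sequence for $Jf$ shows that the right-hand side tends to $0$. As the maps $J_n$ are $1$-Lipschitz, it follows that $J_n^kf\to J^kf$. For $f\in\Lip_b(X_m)$, (F3) and \eqref{e:mono} now give
\[
\limsup_{n\to\infty}\|H^n_tf-H_tf\|_2\le2\bigl(t\,\Ch_m(f)/k\bigr)^{1/2}.
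\]
Since $k$ is arbitrary, $H^n_tf\to H_tf$. Hence $\limsup_n\|H^n_tu_n-H_tu\|_1\le2\|u-f\|_1$ by (F4), and such functions $f$ are dense in $L^1(\mu)$.
\end{proof}

\section{Functional inequalities}\label{s:FI}

For $\sigma=\rho\mu\in D(\Ent)$ write $\sigma_t:=(H_t\rho)\mu$. By (F4), this is a continuous curve in $\cP(X)$ along which $\Ent$ does not increase. Put $\kappa_t(K):=K/(1-e^{-2Kt})$ and $\kappa_t(0):=1/(2t)$, so that $\kappa_t$ is continuous. Fix $\alpha>1$.

\begin{defn}
The remaining conditions of Theorem~\ref{t:main} are as follows.
\begin{enumerate}
\item \emph{Poincar\'e}, $\PI(C_P)$: $\|u-\int u\diff\mu\|_1\le C_P\Ch(u)^{1/2}$ for all $u\in\Lip_b(X)$.
\item \emph{Log-Sobolev}, $\LS(C_{LS},D_{LS})$: $\int u^2\log u^2\diff\mu\le C_{LS}\Ch(u)+D_{LS}\|u\|_2^2$ for all $u\in W^{1,2}(X)$.
\item \emph{Talagrand}, $\TL(C_T)$: $W(\mu,\sigma)^2\le C_T\Ent(\sigma)$ for all $\sigma\in D(\Ent)$.
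\item \emph{Log-Harnack}, $\LH(K)$, and \emph{dimension-free Harnack}, $\DFH(K)$: for each $t>0$ and non-negative $u\in L^\infty(\mu)$ there is a set $\Omega$ of full measure such that, respectively,
\begin{align*}
H_t(\log u)(x)&\le\log(H_tu)(y)+\tfrac12\kappa_t(K)\,d(x,y)^2,\\
(H_tu)^\alpha(y)&\le H_t(u^\alpha)(x)\exp\Bigl(\frac{\alpha\,\kappa_t(K)\,d(x,y)^2}{2(\alpha-1)}\Bigr)
\end{align*}
for all $x,y\in\Omega$.
\item \emph{Evolution variational inequality}, $\EVI(K,\infty)$: for all $\sigma,\nu\in D(\Ent)$ with $W(\sigma,\nu)<\infty$ and all $t>0$,
\[
\frac12\frac{\mathrm d^+}{\mathrm dt}W(\sigma_t,\nu)^2+\frac K2W(\sigma_t,\nu)^2\le\Ent(\nu)-\Ent(\sigma_t).
\]
\end{enumerate}
\end{defn}

We use the usual conventions. In (4), nothing is required when $d(x,y)=\infty$, and $H_t(\log u)$ is the decreasing limit of $H_t(\log(u+1/k))$, which agrees with the $L^1$-extension when $\log u$ is integrable. In (5), $\mathrm d^+/\mathrm dt$ is the upper right derivative, and the finiteness of $W(\sigma_t,\nu)$ is part of the assertion.

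\subsection{Stability of $\PI$, $\LS$, $\TL$, $\LH$ and $\DFH$}

\begin{thm}\label{t:FI}
Theorem~\ref{t:main} holds for $\PI$, $\LS$, $\TL$, $\LH$ and $\DFH$.
\end{thm}
\begin{proof}
For $\PI$ and $\LS$, apply the inequality on $X_n$ to a recovery sequence $u_n$ for $u$. All terms converge, except possibly $\int u_n^2\log u_n^2\diff\mu$. For this term use Fatou's lemma along an almost everywhere convergent subsequence, noting that $r\log r\ge-1/e$.

If $X_n$ satisfies $\TL(C_n)$, then $W_n(\mu,\sigma)^2\le C_n\Ent(\sigma)$ by (F2), and Lemma~\ref{l:W} gives the conclusion.

For the Harnack inequalities let $\theta(r):=r^\alpha$ or $\theta(r):=\log r$. In the second case we may assume that $\inf u>0$: the general inequality follows from those for $u+1/k$, because $H_t(u+1/k)\downarrow H_tu$ almost everywhere by (F4). Thus $u$ takes values in a compact interval on which $\theta$ is continuous, and so do $u_n:=\mathbb E[u\,|\,\pi_n]$ and $H^n_tu_n$. We have $u_n\to u$ and $\theta(u_n)\to\theta(u)$ in $L^1(\mu)$. By Corollary~\ref{c:heat}, along a subsequence,
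\[
H^n_tu_n\to H_tu,\qquad H^n_t(\theta(u_n))\to H_t(\theta(u))
\]
pointwise on a set $\Omega_0$ of full measure. Let $\Omega_n\subset X_n$ be a set of full measure on which the inequality for $u_n$ holds. For $x,y\in\Omega_0\cap\bigcap_{n\ge1}\pi_n^{-1}(\Omega_n)$ with $d(x,y)<\infty$, each term of that inequality at $(\pi_nx,\pi_ny)$ converges to the corresponding term on $X$.
\end{proof}

\subsection{Stability of $\EVI$}

\begin{thm}\label{t:EVI}
If $X_n$ satisfies $\EVI(K_n,\infty)$ and $K_n\to K$, then $X$ satisfies $\EVI(K,\infty)$.
\end{thm}

We use the familiar integral form of $\EVI$. A proof is included because the definition above does not presuppose that $t\mapsto\sigma_t$ is $W$-continuous. Put $I_K(t):=2\int_0^te^{Kr}\diff r$.

\begin{lem}\label{l:EVI}
On $X$, and likewise on each $X_n$, the condition $\EVI(K,\infty)$ holds if and only if
\begin{equation}\label{e:EVI}
e^{Kt}W(\sigma_t,\nu)^2+I_K(t)\Ent(\sigma_t)\le W(\sigma,\nu)^2+I_K(t)\Ent(\nu)
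\end{equation}
for all $t>0$ and all $\sigma,\nu\in D(\Ent)$ with $W(\sigma,\nu)<\infty$.
\end{lem}
\begin{proof}
Assume \eqref{e:EVI}. Then $w(t):=W(\sigma_t,\nu)^2$ is finite, and \eqref{e:EVI} started from $\sigma_t$ gives
\[
w(t+h)-e^{-Kh}w(t)\le e^{-Kh}I_K(h)\bigl(\Ent(\nu)-\Ent(\sigma_{t+h})\bigr).
\]
Divide by $h$ and let $h\downarrow0$. The lower semicontinuity of $\Ent$ yields $\EVI(K,\infty)$.

Conversely, assume $\EVI(K,\infty)$ and fix $s,t>0$. The function
\[
\psi(r):=e^{Kr}W(\sigma_{s+r},\nu)^2+I_K(r)\bigl(\Ent(\sigma_{s+t})-\Ent(\nu)\bigr)
\]
is finite and lower semicontinuous on $[0,t]$. Its upper right derivative is non-positive, since $\Ent(\sigma_{s+t})\le\Ent(\sigma_{s+r})$. For each $\delta>0$, the largest point of the closed set $\{r\in[0,t]:\psi(r)\le\psi(0)+\delta r\}$ must therefore be $t$. Hence $\psi(t)\le\psi(0)$, which is \eqref{e:EVI} with $\sigma_s$ in place of $\sigma$.

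By lower semicontinuity we may let $s\downarrow0$ in this inequality, once we know that $W(\sigma_s,\sigma)\to0$. Now $W(\sigma_s,\sigma)$ is finite by $\EVI$ with $\nu=\sigma$, so the choice $\nu=\sigma_s$ is admissible above and gives
\[
e^{Kt}W(\sigma_{s+t},\sigma_s)^2\le I_K(t)\Ent(\sigma).
\]
Letting $s\downarrow0$ and using (F1), we get $W(\sigma_t,\sigma)^2\le e^{-Kt}I_K(t)\Ent(\sigma)$, which tends to $0$ with $t$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:EVI}]
Let $\sigma=\rho\mu$, $\nu$ and $t$ be as in Lemma~\ref{l:EVI}. The density of $(\pi_n)_*\sigma$ is $\rho_n:=\mathbb E[\rho\,|\,\pi_n]$, and $\eta_n:=(H^n_t\rho_n)\mu$ converges to $\sigma_t$ by Corollary~\ref{c:heat}. Apply \eqref{e:EVI} on $X_n$ to $(\pi_n)_*\sigma$ and $(\pi_n)_*\nu$. By (F2) and $W_m\le W_n\le W$, we obtain for $m\le n$
\[
e^{K_nt}W_m(\eta_n,\nu)^2+I_{K_n}(t)\Ent(\eta_n)\le W(\sigma,\nu)^2+I_{K_n}(t)\Ent(\nu).
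\]
Let $n\to\infty$, using the lower semicontinuity of $W_m$ and $\Ent$, and then let $m\to\infty$, using Lemma~\ref{l:W}. This gives \eqref{e:EVI} on $X$.
\end{proof}

Theorems~\ref{t:CD}, \ref{t:FI} and~\ref{t:EVI} and Corollary~\ref{c:RCD} together prove Theorem~\ref{t:main}.

\end{document}
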